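\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\title{The List Colouring Conjecture is true for random multigraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\allowdisplaybreaks

\newcommand{\whp}{w.h.p.\ }
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\ch}{\chi'_{\ell}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\begin{document}

\begin{abstract}
The List Colouring Conjecture asserts that the list chromatic index $\ch(G)$ of every loopless multigraph $G$ equals its chromatic index $\chi'(G)$. We prove it for random multigraphs of every density. Let $M$ be formed by $m$ independent, uniformly random pairs from $[n]$. Haxell, Krivelevich and Kronenberg showed that typically $\chi'(M)=\max\{\Delta(M),\lceil\rho(M)\rceil\}$, where $\rho(M)=\max_S e(M[S])/\lfloor|S|/2\rfloor$, and proposed the list version as a problem. We show that for every $m=m(n)$, with high probability $\ch(M)=\max\{\Delta(M),\lceil\rho(M)\rceil\}$. The proof splits $M$ into logarithmically many bipartite pieces, treats each piece modulo a prime, and joins the pieces by a new form of the Alon--Tarsi method that wastes no colours.
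\end{abstract}

\maketitle

\section{Introduction}\label{intro}

All multigraphs in this paper are loopless. An \emph{edge-colouring} of a multigraph $G$ gives different colours to any two edges with a common end, and the \emph{chromatic index} $\chi'(G)$ is the least number of colours in an edge-colouring. The \emph{list chromatic index} $\ch(G)$ is the least $k$ such that, whenever every edge is given its own list of $k$ colours, there is an edge-colouring in which each edge takes a colour from its list. Parallel edges may have different lists. Let $\Delta(G)$ be the maximum degree, and let $\rho(G)$ be the maximum of $e(G[S])/\lfloor|S|/2\rfloor$ over all sets $S$ of at least two vertices. Since colour classes are matchings,
\begin{equation}\label{eq:chain}
\max\{\Delta(G),\lceil\rho(G)\rceil\}\le\chi'(G)\le\ch(G).
\end{equation}

The first inequality is never off by more than one. This follows from the Goldberg--Seymour conjecture $\chi'\le\max\{\Delta+1,\lceil\rho\rceil\}$, now a theorem of Chen, Jing and Zang \cite{CJZ}. For random multigraphs it is typically an equality. Let $M(n,m)$ be the distribution of the multigraph on $[n]$ whose $m$ edges are independent, uniformly random pairs.

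\begin{theorem}[Haxell, Krivelevich and Kronenberg \cite{HKK}]\label{thm:HKK}
Let $m=m(n)$ and $M\sim M(n,m)$. Then \whp $\chi'(M)=\max\{\Delta(M),\lceil\rho(M)\rceil\}$.
\end{theorem}

The second inequality in \eqref{eq:chain} is the subject of the List Colouring Conjecture.

\begin{conjecture}\label{conj}
Every multigraph $G$ satisfies $\ch(G)=\chi'(G)$.
\end{conjecture}

Galvin \cite{Galvin} proved this for bipartite multigraphs, Ellingham and Goddyn \cite{EG} for regular $1$-factorable planar multigraphs, and H\"aggkvist and Janssen \cite{HJ} for complete graphs of odd order. For complete graphs of even order it is open, although Schauz \cite{Schauz} settled $K_{p+1}$, and Jafari \cite{Jafari} recently settled $K_{p-1}$ and $K_{2p}$, for odd primes $p$. For general multigraphs, Kahn \cite{Kahn} showed that $\ch=(1+o(1))\chi'$ as $\chi'\to\infty$. A better error term is known for simple graphs.

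\begin{theorem}[Molloy and Reed \cite{MR}]\label{thm:MR}
Every simple graph of maximum degree at most $D$, where $D\ge2$, has list chromatic index at most $D+O(\sqrt D\log^4D)$.
\end{theorem}

Molloy \cite{Molloy} has announced an improvement of the error term to $D^{2/5}$ times a power of $\log D$. Bounds of this type can give an exact answer when the few vertices of highest degree stand well above the rest, since the edges at those vertices can be coloured first. That reduction fails when the multiplicities are large. It is also of no use when $\rho>\Delta$, where there may be no room for any additive error.

At the end of \cite{HKK}, the authors proposed studying Conjecture~\ref{conj} for random multigraphs. We solve this problem for all values of $m$.

\begin{theorem}\label{thm:main}
Let $m=m(n)$ and $M\sim M(n,m)$. Then \whp
\[
\ch(M)=\chi'(M)=\max\{\Delta(M),\lceil\rho(M)\rceil\}.
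\]
\end{theorem}

The proof uses neither Theorem~\ref{thm:HKK} nor the Goldberg--Seymour theorem. It was determined in \cite{HKK} which term attains the maximum, so we obtain the following.

\begin{corollary}
Fix $\varepsilon>0$ and let $M\sim M(n,m)$.
\begin{enumerate}[$(1)$]
\item If $n$ is even, or if $m\le(1-\varepsilon)n^3\log n$, then \whp $\ch(M)=\Delta(M)$.
\item If $n$ is odd and $m\ge(1+\varepsilon)n^3\log n$, then \whp $\ch(M)=\lceil\rho(M)\rceil$.
\end{enumerate}
\end{corollary}

Outside the sparse range, Theorem~\ref{thm:main} comes from a deterministic result. Write $\mu(G)$ and $\mu_{\min}(G)$ for the largest and smallest multiplicity of a pair of vertices. A multigraph $G$ with $n$ vertices and average degree $d>0$ is \emph{well spread} if
\begin{enumerate}[(W1)]
\item $\mu(G)\le d/\log^{12}n$, and every degree lies in $d\pm d/\log^{12}n$;
\item $e(S,T)\le d|S||T|/n+d(|S|+|T|)/\log n$ for all disjoint $S,T\subseteq V(G)$.
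\end{enumerate}
Put $\rho^*(G)=2e(G)/(n-1)$ if $n$ is odd, and $\rho^*(G)=\max_v2e(G-v)/(n-2)$ if $n$ is even. Clearly $\rho^*(G)\le\rho(G)$.

\begin{theorem}\label{thm:det}
Let $n$ be sufficiently large, and let $G$ be a well-spread multigraph with degrees $d_1\ge\dots\ge d_n$.
\begin{enumerate}[(a)]
\item If $d_1\ge\max\{d_2,\rho^*(G)\}+\log^2n$, then $\ch(G)=d_1$.
\item If $n$ is odd, $\rho^*(G)\ge d_1+\log^2n$ and $\mu_{\min}(G)\ge2000n$, then $\ch(G)=\lceil\rho^*(G)\rceil$.
\end{enumerate}
\end{theorem}

We use the polynomial method of Alon and Tarsi \cite{AT}, whose difficulty is to show that a certain signed count is nonzero. A congruence of Glynn \cite{Glynn} does this for every $(p-1)$-regular bipartite multigraph, where $p$ is prime. We split our multigraph into $O(\log n)$ such pieces, and choose the exponents so that the signed count factorises over the pieces. Separating two pieces would normally cost a few colours. In (a) we pay for this with the surplus edges at the vertex of maximum degree. In (b) we use the fact that every colour misses a vertex anyway.

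Several ideas come from earlier work. Forcing the structure of a term by leaving some exponents unused is due to Janssen \cite{Janssen} and H\"aggkvist and Janssen \cite{HJ}. The relation between the Alon--Tarsi coefficient, signed $1$-factorisations and Pfaffians is developed in \cite{EG,Schauz,Jafari}, and Jafari \cite{Jafari} applied Glynn's congruence to $K_{p-1}$. Covering the edges inside the two halves of a bisection, so as to leave a regular bipartite remainder, is a standard approach to $1$-factorisations; see, e.g., \cite{PR,FJ}. In the sparse range we isolate the vertices of large degree as in \cite{HKK}.

\subsection{Notation and terminology}

Degrees and edge counts include multiplicities, and $\mu_G(uv)$ is the multiplicity of the pair $uv$. Sums, differences, multiples and inclusions of multigraphs refer to their multiplicities. Note that $G\subseteq G'$ implies $\ch(G)\le\ch(G')$. A \emph{bisection} is a partition $(X,Y)$ of the vertex set with $|X|=|Y|$. An edge \emph{crosses} it if it has one end in each part, and a multigraph crosses it if all its edges do.

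For a matrix $A$, let $A[U,U']$ be the submatrix with rows $U$ and columns $U'$. The Pfaffian of a skew-symmetric matrix $A$ is $\Pf A$; thus $\det A=(\Pf A)^2$. A \emph{monomial of} a polynomial is one whose coefficient is nonzero. We write $y\pm z$ for the interval $[y-z,y+z]$, and $\log$ for the natural logarithm. An event holds \emph{with high probability} (w.h.p.) if its probability tends to $1$ as $n\to\infty$. We always assume that $n$ is sufficiently large.

\subsection{Organization of the paper}

Section~\ref{sec:tools} contains our criterion for list colourability, its application to bipartite pieces, a decomposition lemma, and the facts we need about $M(n,m)$. Theorem~\ref{thm:det} is proved in Section~\ref{sec:det}, and Theorem~\ref{thm:main} in Section~\ref{sec:random}. Section~\ref{sec:con} discusses further consequences and open problems.

\section{Tools}\label{sec:tools}

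\subsection{A sufficient condition for list colourability}

We use the following form of the Combinatorial Nullstellensatz.

\begin{theorem}[Alon \cite{Alon}]\label{thm:CN}
Let $P\in\mathbb Q[x_1,\dots,x_N]$, and let $\prod_ix_i^{\ell_i}$ be a monomial of $P$ of degree $\deg P$. If $L_i\subseteq\mathbb Q$ and $|L_i|>\ell_i$ for every $i$, then $P$ is nonzero at some point of $L_1\times\dots\times L_N$.
\end{theorem}

Let $V$ be a finite ordered set. For $u<v$ in $V$ and $j\ge0$, let $t_{uv}^{(j)}$ be a variable, said to have \emph{level} $j$. Put $t_{vu}^{(j)}=-t_{uv}^{(j)}$ and $t_{vv}^{(j)}=0$, and let all symbols of negative level be $0$. The \emph{underlying multigraph} of a monomial has one edge $uv$ for each factor $t_{uv}^{(j)}$.

A \emph{schedule of length $k$} consists of $h=\lfloor k/2\rfloor$ \emph{rounds}, followed by a \emph{half round} if $k$ is odd. Round $i$ is a triple $(U_i^+,U_i^-,D_i)$ of subsets of $V$ with
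\[
|U_i^+|=|U_i^-|\qquad\text{and}\qquad D_i\cap(U_i^+\cup U_i^-)=\emptyset.
\]
The half round is a set $U\subseteq V$ of even size. The vertices of $D_i$ are said to be \emph{lowered} in round $i$. For $1\le i\le h+1$, let $\lambda_i(v)$ be the number of rounds before round $i$ in which $v$ is lowered, and let $A_i$ be the skew-symmetric matrix with entries $t_{uv}^{(\lambda_i(u)+\lambda_i(v))}$. The \emph{polynomial of the schedule} is
\[
F=\prod_{i=1}^h\det A_i[U_i^+,U_i^-],
\]
multiplied by $\Pf A_{h+1}[U,U]$ if $k$ is odd.

\begin{lemma}\label{lem:schedule}
Let $F$ be the polynomial of a schedule of length $k$. If $G$ is the underlying multigraph of a monomial of $F$, then $\ch(G)\le k$.
\end{lemma}

\begin{proof}
Let $\tau$ be the monomial. Each edge $e$ of $G$ inherits a level $j(e)$ from $\tau$. For $1\le i\le h+1$ put
\[
a_i(v)=i-1-\lambda_i(v),\qquad b_i(v)=k-i-\lambda_i(v).
\]
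Then $a_1(v)=0$, and $a_{i+1}(v)-a_i(v)$ is $0$ if $v\in D_i$ and $1$ otherwise. Also, $b_i(v)$ is strictly decreasing in $i$, and $a_i(v)<b_i(v)$ for $i\le h$. If $k$ is odd then $a_{h+1}(v)=b_{h+1}(v)$.

Round $i$ creates an \emph{upper slot} $(u,b_i(u))$ for each $u\in U_i^+$, and a \emph{lower slot} $(v,a_i(v))$ for each $v\in U_i^-$. The half round creates a slot $(v,a_{h+1}(v))$ for each $v\in U$. The second coordinate of a slot is its \emph{value}. A slot at $v$ created after round $i$ has its value in $[a_{i+1}(v),b_{i+1}(v)]$. Hence the slots at $v$ have distinct nonnegative values. Let $S_v$ be the set of these values, and note that $|S_v|=d_G(v)$.

Let $\mathbf A$ be the skew-symmetric matrix indexed by the slots whose entry at $(u,r),(v,r')$ is $t_{uv}^{(k-1-r-r')}$. The terms of $\Pf\mathbf A$ correspond to perfect matchings of the slots. Call a matching \emph{tidy in round $i$} if it matches the upper slots of that round with its lower slots, and \emph{tidy} if this holds for all $i\le h$. Since
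\[
k-1-b_i(u)-a_i(v)=\lambda_i(u)+\lambda_i(v),
\]
the terms of the tidy matchings add up to $\pm F$. In particular, some tidy matching $\pi_0$ yields $\tau$.

\medskip
\noindent{\bf Claim:} Every matching $\pi$ that yields $\tau$ is tidy.

\smallskip
\noindent{\it Proof of Claim.} We view both $\pi$ and $\pi_0$ as placing each edge $e$ of $G$ on two slots whose values add up to $k-1-j(e)$. Let $i\le h$, and suppose that $\pi$ is tidy in all rounds before round $i$. We first show that every edge $e=uv$ which $\pi$ does not place in those rounds satisfies
\begin{equation}\label{eq:late}
j(e)\ge\lambda_{i+1}(u)+\lambda_{i+1}(v).
\end{equation}
This is clear if neither end is lowered in rounds $1,\dots,i$. Otherwise, let $i'\le i$ be the last of these rounds in which an end of $e$, say $v$, is lowered. Call an edge $f=xv$ \emph{early} if $j(f)<\lambda_{i'+1}(x)+\lambda_{i'+1}(v)$. As $v$ has no slot in round $i'$, the early edges are exactly the edges at $v$ which $\pi_0$ places before round $i'$. So their number equals the number of slots at $v$ created before round $i'$. The edges that $\pi$ places on these slots are early too, because $\pi$ is tidy in those rounds. They therefore exhaust the early edges, and $e$ is not early. By the choice of $i'$, this is \eqref{eq:late}.

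Now let $\pi$ place $e=uv$ on the upper slot $(u,b_i(u))$ of round $i$. Then $\lambda_{i+1}(u)=\lambda_i(u)$, so by \eqref{eq:late} the other slot of $e$ has value
\[
k-1-j(e)-b_i(u)\le i-1-\lambda_{i+1}(v)<a_{i+1}(v).
\]
This slot does not belong to an earlier round. Slots at $v$ created later, as well as an upper slot of round $i$ at $v$, have value at least $a_{i+1}(v)$. So it is a lower slot of round $i$. Since $|U_i^+|=|U_i^-|$, the matching $\pi$ is tidy in round $i$. The claim follows by induction.

\medskip
Thus $\tau$ is a monomial of $\Pf\mathbf A$. Consider the exterior algebra over $\mathbb Q$ with a generator $\psi_{v,r}$ for each slot, and let $\Psi$ be the product of all the generators. For $u<v$ put $\omega_{uv}^{(j)}=\sum\psi_{u,r}\psi_{v,r'}$, where the sum is over the slots with $r+r'=k-1-j$. These elements commute, and up to sign $\Pf\mathbf A$ is the coefficient of $\Psi$ in $\exp\big(\sum_{u<v,\,j}t_{uv}^{(j)}\omega_{uv}^{(j)}\big)$. Hence $\Psi$ has a nonzero coefficient in $\prod_{e\in E(G)}\omega_e^{(j(e))}$.

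Expand this product, and in each term group the generators by vertex, using one fixed permutation of the edge-ends. We see that, up to sign, the coefficient of $\Psi$ equals the coefficient of $\prod_ex_e^{k-1-j(e)}$ in the homogeneous polynomial
\[
P=\prod_{v\in V}\det\big(x_e^{\,r}\big)_{e\ni v,\ r\in S_v}.
\]
Given lists of size $k$, identify the colours with distinct rational numbers. By Theorem~\ref{thm:CN} we can choose each $x_e$ from the list of $e$ so that $P\ne0$. Edges with a common end then have different colours, as otherwise one of the determinants has two equal rows.
\end{proof}

Setting some variables to zero does not change the coefficients of the monomials that avoid them. We may therefore do this freely when looking for a monomial of $F$.

\subsection{Bipartite multigraphs and primes}

For a matrix $B=(b_{ij})$ of nonnegative integers and a matrix $T=(t_{ij})$ of variables, write $B!=\prod b_{ij}!$ and $T^B=\prod t_{ij}^{b_{ij}}$. The coefficient of $T^B$ in a polynomial $P$ is denoted by $[T^B]P$.

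\begin{theorem}[Glynn \cite{Glynn}]\label{thm:Glynn}
Let $p$ be a prime, and let $B$ and $T$ be $r\times r$ matrices as above. If every row and column of $B$ has sum $p-1$, then
\[
B!\,[T^B](\det T)^{p-1}\equiv(-1)^r\pmod p.
\]
\end{theorem}

To obtain pieces of the right degrees we use Haselgrove's form \cite{Has} of Vinogradov's theorem: every sufficiently large odd integer $N$ is a sum of three primes, each of which is $(1+o(1))N/3$.

\begin{lemma}\label{lem:split}
Let $k$ be even and sufficiently large, and let $B$ be a $k$-regular bipartite multigraph. Then $B=B_1+B_2+B_3$, where each $B_i$ is $(p_i-1)$-regular for an odd prime $p_i>k/4$, and $\mu_{B_i}(uv)\ge\lfloor\mu_B(uv)/6\rfloor$ for every pair $uv$.
\end{lemma}

\begin{proof}
Write $k+3=p_1+p_2+p_3$ with primes satisfying $k/4\le p_i-1\le k/2$. By the integrality of flows, for $0\le k'\le k$ a $k$-regular bipartite multigraph has a $k'$-regular spanning subgraph whose multiplicities are the original ones multiplied by $k'/k$ and rounded up or down. Use this to take $B_1$ from $B$, and then $B_2$ from $B-B_1$. The first ratio lies in $[1/4,1/2]$ and the second in $[1/3,2/3]$, which gives the bound on the multiplicities.
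\end{proof}

Here is the first way of joining such pieces.

\begin{lemma}\label{lem:star}
Let $B_1,\dots,B_q$ be bipartite multigraphs on $V$, where $B_g$ is $(p_g-1)$-regular for an odd prime $p_g$. Let $B_0$ be empty or a perfect matching of $V$, and let $\Sigma$ be a simple star in $V$ with $4q$ edges. Then $G=\Sigma+B_0+B_1+\dots+B_q$ satisfies $\ch(G)=\Delta(G)$.
\end{lemma}

\begin{proof}
Let $w$ be the centre of $\Sigma$, and split the leaves into $2q$ pairs. For $g=1,\dots,q$ in turn, take a group of $(p_g-1)/2$ rounds $(V,V,\emptyset)$, followed by two \emph{star rounds} of the form
\[
\big(\{w,u\},\ \{w,u'\},\ V\setminus\{w,u,u'\}\big).
\]
Each star round uses a new pair $u,u'$ of leaves. If $B_0$ is nonempty, end with the half round $V$. This schedule has length $d_G(w)=\Delta(G)$.

Since the diagonal entries are zero, a star round contributes a single monomial, with underlying edges $wu$ and $wu'$. Two consecutive star rounds lower every vertex other than $w$ at least once, so they raise the level of every pair. Hence the $q$ groups and the half round involve pairwise disjoint sets of variables.

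In the $g$th group, set to zero the variables that do not cross a fixed bipartition $(X,Y)$ of $B_g$. If $A$ is the matrix of that group, the group now contributes $(\det A[X,Y])^{p_g-1}$. By Theorem~\ref{thm:Glynn}, this has a monomial with underlying multigraph $B_g$. The half round, if present, has a monomial with underlying multigraph $B_0$. So $G$ underlies a monomial of $F$, and Lemma~\ref{lem:schedule} applies.
\end{proof}

\subsection{Decompositions into few regular bipartite multigraphs}

The subgraphs $R'$ and $K_j$ in the next lemma are needed only for Theorem~\ref{thm:det}(b).

\begin{lemma}\label{lem:dec}
Let $N$ be even and sufficiently large, and let $R$ be a $k$-regular multigraph on $N$ vertices, $k>0$. Suppose that $\mu(R)\le k/\log^{11}N$ and that
\begin{equation}\label{eq:spread}
e_R(S,T)\le\frac{k|S||T|}N+\frac{k(|S|+|T|)}{1000}
\end{equation}
for all disjoint $S,T$. Put $s=\lceil\log_2N\rceil$ and $\eta=k/\log^4N$. Then there are bisections $(X_1,Y_1),\dots,(X_s,Y_s)$ with the following property.

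Let $R'\subseteq R$ be spanning and regular of degree at least $k-\eta$. Let $K_1+\dots+K_s\subseteq R'$ have maximum degree at most $\eta$, where $K_j$ crosses $(X_j,Y_j)$. Then $R'=G_1+\dots+G_s$, where $G_j$ contains $K_j$, crosses $(X_j,Y_j)$, and is $k_j$-regular with $k_j\ge\eta$. Moreover, $k_2,\dots,k_s$ are even.
\end{lemma}

\begin{proof}
Note that $\eta\ge\log^7N$, since $\mu(R)\ge1$. We start with a statement about prescribed degrees.

\medskip
\noindent{\bf Claim:} Let $H\subseteq R$ be bipartite, with sides $X,Y$ of equal size $\nu\ge N/5$ and minimum degree at least $0.74\,k\nu/N$. Let $f$ be a positive integer function on $X\cup Y$ with $f(X)=f(Y)$ and $\max f\le\min\{2\min f,\,k/100\}$. Then $H$ has a spanning subgraph with degrees $f$.

\smallskip
\noindent{\it Proof of Claim.} By the max-flow min-cut theorem, it suffices to show that $e_H(S,Y\setminus T)\ge f(S)-f(T)$ for all $S\subseteq X$ and $T\subseteq Y$. This inequality is unchanged if we exchange the sides and replace $(S,T)$ by $(Y\setminus T,X\setminus S)$. So we may assume that $|S|+|T|\le\nu$. We may also assume that $|T|<2|S|$, since otherwise the right side is at most $0$. Then $|T|\le2\nu/3$, and \eqref{eq:spread} gives
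\[
e_H(S,Y\setminus T)\ge\Big(0.74-\frac23\Big)\frac{k\nu|S|}N-\frac{3k|S|}{1000}\ge\frac{k|S|}{100}\ge f(S).
\]

\medskip
We choose the bisections one at a time. Given the first $j-1$, consider the cells of their common refinement. Pair up the vertices within each cell, leaving at most one per cell, and pair up the leftover vertices arbitrarily. Independently for each pair, put a random one of its vertices in $X_j$ and the other in $Y_j$. A cell of size $c$ splits into parts of sizes $\lfloor c/2\rfloor$ and $\lceil c/2\rceil$, so after $s$ steps every two vertices have been separated. The \emph{type} of an edge is the index of the first bisection that it crosses.

Fix a vertex $v$ and a set $E'$ of edges at $v$, and condition on the side of $v$ in step $j$. At most $\mu(R)$ edges of $E'$ join $v$ to its partner. The other pairs contribute independently to the number of crossing edges. Each contributes at most $\mu(R)$, and on average half of the edges of $E'$ that it meets. By Hoeffding's inequality, the number of edges of $E'$ that cross $(X_j,Y_j)$ lies in $|E'|/2\pm\eta$, except with probability at most
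\[
2\exp\Big(-\frac{\eta^2}{2k\mu(R)}\Big)\le2\exp\Big(-\frac{\log^3N}2\Big).
\]
Apply this, for every $v$, to the edges at $v$ that have no type yet, to those of type $1$ (if $j\ge2$), and to those of type $2$ (if $j\ge3$). We obtain bisections such that at every vertex:
\begin{itemize}
\item the number of edges of type $j$ lies in $k2^{-j}\pm2\eta$, for each $j$;
\item at least $k/4-2\eta$ edges of type $1$ cross $(X_j,Y_j)$, for each $j\ge2$;
\item at least $k/8-2\eta$ edges of type $2$ cross $(X_j,Y_j)$, for each $j\ge3$.
\end{itemize}

Now let $R'$ and $K_1,\dots,K_s$ be given. Let $H_j$ consist of $K_j$ and the edges of type $j$ in $R'-\sum_iK_i$. Then $R'=\sum_jH_j$, each $H_j$ crosses $(X_j,Y_j)$, and its degrees lie in $k2^{-j}\pm4\eta$.

For $j=3,\dots,s$ in turn, choose an even $k_j\in k2^{-j}+20\eta\pm1$ and put $f(v)=k_j-d_{H_j}(v)$. Then $13\eta\le f\le26\eta$ and $f(X_j)=f(Y_j)$. The edges of $H_1+H_2-K_1-K_2$ that have not yet been used and that cross $(X_j,Y_j)$ form a multigraph of minimum degree at least $3k/8-O(s\eta)\ge0.37k$. By the Claim it has a subgraph with degrees $f$. Add this subgraph to $H_j$ to form $G_j$.

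What remains of $R'$ is regular, and equals $H_1'+H_2'$, where $H_i'$ is the unused part of $H_i$. Put $\eta'=k/\log^2N$. The degrees of $H_2'$ lie in $k/4\pm\eta'$. Choose an even $k_2\in k/4+5\eta'\pm1$ and put $f(v)=k_2-d_{H_2'}(v)$, so that $3.5\eta'\le f\le7\eta'$. Let
\[
P=X_1\cap X_2,\quad P'=Y_1\cap Y_2,\quad Q=X_1\cap Y_2,\quad Q'=Y_1\cap X_2.
\]
These sets have sizes in $N/4\pm1$, with $|P|=|P'|$ and $|Q|=|Q'|$. By regularity, $H_1'+H_2'$ has equally many edges inside $X_1$ and inside $Y_1$. All these edges belong to $H_2'$, so they join $P$ to $Q$ and $P'$ to $Q'$, respectively. Every other edge of $H_2'$ joins $P$ to $P'$ or $Q$ to $Q'$. Hence $f(P)=f(P')$ and $f(Q)=f(Q')$.

The edges of $H_1'-K_1$ that cross $(X_2,Y_2)$ form bipartite multigraphs on $(P,P')$ and on $(Q,Q')$, each of minimum degree at least $k/4-O(s\eta)$. Apply the Claim to both, and add the resulting edges to $H_2'$ to form $G_2$. The rest of $H_1'$ contains $K_1$ and is regular of degree $k/2-o(k)$. We take it to be $G_1$.
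\end{proof}

\begin{observation}\label{obs:apply}
Let $G$ be well spread, with $n$ vertices and average degree $d$. Let $R$ be a $k$-regular multigraph of even order on $V(G)$ and at most one further vertex, where $k=(1+o(1))d$. If each vertex of $G$ meets $O(d/\log^{12}n)$ edges of $R$ that are not in $G$, then $R$ satisfies the hypotheses of Lemma~\ref{lem:dec}.
\end{observation}

\begin{proof}
Every new edge has an end in $V(G)$. So the new edges add $O(d/\log^{12}n)$ to each multiplicity, and $o(d)(|S|+|T|)$ to $e(S,T)$. Replacing $d/n$ by $k/|V(R)|$ in (W2) changes the bound by $o(d)|S|$.
\end{proof}

\subsection{Properties of random multigraphs}

Let $M\sim M(n,m)$ have degrees $d_1\ge\dots\ge d_n$, and put $d=2m/n$. Each vertex has degree distributed as $X\sim\Bin(m,2/n)$, and each multiplicity is binomial with mean $d/(n-1)$. We use the Chernoff bounds: a binomial variable with mean $\lambda$ is at least $\lambda+a$ with probability at most $\exp(-a^2/(2\lambda+2a/3))$, and at most $\lambda-a$ with probability at most $\exp(-a^2/(2\lambda))$.

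The indicator vector of a uniformly random pair is negatively associated, and so is a sum of independent such vectors \cite{JP}. Hence, for every $y$ and all $u\ne v$,
\begin{equation}\label{eq:NA}
\Pr[d_1<y]\le\Pr[X<y]^n,\qquad\Pr[d(u)\ge y,\ d(v)\ge y]\le\Pr[X\ge y]^2.
\end{equation}

\begin{lemma}\label{lem:props}
If $d\ge\log^{30}n$, then \whp the following hold.
\begin{enumerate}[$(1)$]
\item All degrees lie in $d\pm3\sqrt{d\log n}$, and $M$ is well spread.
\item $d_1\ge d+100\sqrt d$.
\item If $d\ge n^2$, then $\mu_{\min}(M)\ge d/(2n)$.
\item $d_1-d_2\ge\log^2n$ and $|d_1-2m/(n-1)|\ge\log^2n$.
\end{enumerate}
\end{lemma}

\begin{proof}
The degree bounds, (W1) and (3) follow from the Chernoff bounds and a union bound over vertices or pairs. For (W2), let $|S|+|T|=x$. The variable $e(S,T)$ is binomial with mean $d|S||T|/(n-1)\le dx$. To violate (W2) it must exceed its mean by at least $dx/(2\log n)$, which has probability at most $\exp(-dx/(12\log^2n))$. There are at most $(2n)^x$ choices of $(S,T)$, so (1) follows. By the central limit theorem, $\Pr[X\ge d+100\sqrt d]$ is bounded away from zero, so \eqref{eq:NA} gives (2).

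A stronger form of the first part of (4) appears in \cite{HKK}. We prove both parts by switching. Regard an outcome as a sequence of $m$ pairs. Put $L=\log^2n$, $J=\lceil\log^3n\rceil$ and $d_+=\lfloor d+3\sqrt{d\log n}\rfloor$. Let $\mathcal B$ be the set of outcomes with $d_1\le d_+$ in which (4) fails. For each outcome in $\mathcal B$, fix distinct vertices $v,u$ of degrees $d_1,d_2$. For $1\le j\le J$, a \emph{$j$-switching} selects $j$ edges that avoid $u$ and $v$, and replaces one end of each by $v$. This raises $d_1$ by $j$, leaves $d_2$ unchanged, and makes $v$ the unique vertex of maximum degree.

Let $\Omega_j$ be the set of outcomes obtained from $\mathcal B$ by $j$-switchings. Each member of $\mathcal B$ yields at least $2^j\binom{m-2d_+}j$ members of $\Omega_j$. Each member of $\Omega_j$ arises from at most $\binom{d_++j}jn^j$ members of $\mathcal B$. Therefore
\[
\Pr[\Omega_j]\ge\Big(\frac{2(m-2d_+-J)}{n(d_++J)}\Big)^j\Pr[\mathcal B]=(1-o(1))\Pr[\mathcal B],
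\]
uniformly for $j\le J$. An outcome in $\Omega_j$ has $0\le d_1-d_2-j<L$ or $|d_1-j-2m/(n-1)|<L$, so no outcome lies in more than $3L+2$ of these sets. Summing over $j$ gives $\Pr[\mathcal B]=O(L/J)=o(1)$. Together with (1), this proves (4).
\end{proof}

\section{The list chromatic index of well-spread multigraphs}\label{sec:det}

In this section we prove Theorem~\ref{thm:det}. The lower bounds follow from \eqref{eq:chain}. Let $V=V(G)$, and let $d$ be the average degree of $G$. Put $V^+=V$ if $n$ is even, and $V^+=V\cup\{z\}$ with a new vertex $z$ if $n$ is odd. Write $N=|V^+|$, $s=\lceil\log_2N\rceil$ and $q=3s$.

\subsection{The case where the maximum degree dominates}\label{sec:a}

\begin{proof}[Proof of Theorem~\ref{thm:det}(a)]
Let $w$ be the vertex of degree $d_1$. By (W1) it has at least $\log^{12}n$ neighbours, so $G$ contains a simple star $\Sigma$ with centre $w$ and $4q$ edges. Let $G'=G-\Sigma$, regarded as a multigraph on $V^+$, and let $k=d_1-4q$. Since $4q\le\log^2n$, we have $\Delta(G')=k$ and $\rho^*(G)\le k$.

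Put $\sigma(v)=k-d_{G'}(v)$ for $v\in V^+$. Recall that nonnegative integers with even sum are the degrees of a loopless multigraph provided that none exceeds the sum of the others. Here the sum $Nk-2e(G')$ is even, and
\[
\sum_{u\ne v}\sigma(u)-\sigma(v)=(N-2)k-2e(G'-v)\ge0
\]
for every $v$, because $\rho^*(G)\le k$. So $G'$ extends to a $k$-regular multigraph $R$ on $V^+$. Each $v\in V$ receives at most $d_1-d_G(v)\le2d/\log^{12}n$ new edges, and Observation~\ref{obs:apply} applies.

Use Lemma~\ref{lem:dec}, with $R'=R$ and all $K_j$ empty, to write $R=G_1+\dots+G_s$. If $G_1$ has odd degree, remove a perfect matching $B_0$ from it. Then split each $G_j$ into three by Lemma~\ref{lem:split}. Now Lemma~\ref{lem:star} gives
\[
\ch(G)\le\ch(\Sigma+R)=k+4q=d_1.\qedhere
\]
\end{proof}

\subsection{The case where the density dominates}

Here we can afford to leave out only one vertex in each round. We therefore lower the vertices one at a time. The rounds in which this happens share variables with the bipartite pieces, so Theorem~\ref{thm:Glynn} no longer gives a nonzero coefficient directly. Instead, it expresses the coefficient as a polynomial in the multiplicities. We then move edges between the pieces to avoid the zeros of that polynomial.

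\begin{proof}[Proof of Theorem~\ref{thm:det}(b)]
Write $n=2r+1$ and $k=\lceil\rho^*(G)\rceil$. Let $\kappa\in\{0,1\}$ be the parity of $k$. The bound on $\mu_{\min}(G)$ gives $k\ge n^2$. Add to $G$ a matching of $kr-e(G)<r$ edges, and then join $z$ to each $v\in V$ by enough edges to raise the degree of $v$ to $k$. The degree of $z$ is $nk-2kr=k$, so we obtain a $k$-regular multigraph $R\supseteq G$ on $V^+$. It satisfies
\begin{equation}\label{eq:room}
\mu_R(uv)\ge2000n,\qquad\mu_R(zv)\ge\log^2n-1\qquad(u,v\in V,\ u\ne v).
\end{equation}
Since $k\le d+d/(n-1)+1$, Observation~\ref{obs:apply} applies. Let $\eta$ and the bisections $(X_j,Y_j)$ be as in Lemma~\ref{lem:dec}, with the sides named so that $z\in X_j$.

\medskip
\noindent{\bf Step 1: ladders.}
For each $j$, enumerate $X_j=\{x_0,\dots,x_r\}$ and $Y_j=\{y_0,\dots,y_r\}$ with $x_0=z$. We suppress the dependence of these names on $j$. The $j$th \emph{ladder} is the set of pairs $x_iy_l$ with $|i-l|\le1$. If the enumerations are chosen independently at random, a given pair in $V$ lies in a given ladder with probability at most $3/r$. The expected number of pairs in $V$ that lie in three ladders is then at most $n^2s^3(3/r)^3=o(1)$. So we can fix enumerations for which each pair in $V$ lies in at most two ladders.

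Let $K_j$ be the multigraph in which each pair of the $j$th ladder has multiplicity $96n$, except that the two pairs at $z$ have multiplicity $24$.

\medskip
\noindent{\bf Step 2: the schedule.}
The schedule is on $V^+$ and consists of $q=3s$ \emph{blocks}. Blocks $3j-2$, $3j-1$ and $3j$ use the $j$th bisection, enumeration and ladder. Within a block, order $V$ as
\[
y_0,\ x_1,\ y_1,\ \dots,\ x_r,\ y_r.
\]
The \emph{round of $v$} is $(V\setminus\{v\},V\setminus\{v\},\{v\})$. A \emph{forward sweep} consists of the rounds of all $v\in V$ in this order, and a \emph{backward sweep} of the same rounds in reverse order. Block $g$ consists of a backward sweep, then $(p_g-1)/2$ \emph{middle rounds} $(V^+,V^+,\emptyset)$, and then a forward sweep. The odd primes $p_g$ will be chosen in Step~3. If $\kappa=1$, we end with the half round $V\setminus\{y_r\}$, where $y_r$ refers to the last block.

Call the entries of the matrix of the middle rounds of block $g$ its \emph{block variables}. They have level $4g-2$ on pairs in $V$, and level $2g-1$ on pairs containing $z$. So different blocks have disjoint sets of block variables. In the round of $v$ in either sweep of block $g$, the levels are as follows.
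\begin{itemize}
\item Pairs with both ends after $v$ in the order have level $4g-2$.
\item Pairs with one end on each side of $v$ have level $4g-3$ in the backward sweep, and $4g-1$ in the forward sweep.
\item Pairs with both ends before $v$ have level $4g-4$ in the backward sweep, and $4g$ in the forward sweep.
\end{itemize}
We now set variables to zero. Of the block variables of block $g$, keep only those crossing its bisection. On pairs in $V$ at levels $4g-3$ and $4g-1$, keep only the pairs $y_{i-1}y_i$ of block $g$. On pairs in $V$ at level $4g$, where $0\le g\le q$, keep only the pairs in the ladder of block $g$ or of block $g+1$, as far as these blocks exist.

Fix a block $g$. Let $T$ be the matrix of its block variables with rows $x_0,\dots,x_r$ and columns $y_0,\dots,y_r$. Let $\delta_i$ be the minor of $T$ with rows $x_i,\dots,x_r$ and columns $y_i,\dots,y_r$, and put $\delta_{r+1}=1$. The middle rounds contribute $\delta_0^{p_g-1}$.

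In the round of $y_i$, no surviving variable joins a vertex before $y_i$ to a vertex after it. This round therefore contributes $\delta_{i+1}^2$ times the principal minor on $\{y_0,x_1,\dots,y_{i-1},x_i\}$. In the round of $x_i$, an odd number of vertices lie on each side of $x_i$, and the only surviving variable between the sides is that of $y_{i-1}y_i$. Every term of the Pfaffian uses it. So this round contributes $\delta_{i+1}^2$, times the square of that variable, times the principal minor on $\{y_0,x_1,\dots,y_{i-2},x_{i-1}\}$.

These principal minors contain no block variables. They are nonzero, because $y_0x_1,y_1x_2,\dots$ are ladder pairs. For the same reason, the Pfaffian of the half round is nonzero. Thus the polynomial of the schedule has become
\begin{equation}\label{eq:factor}
\Phi\cdot\prod_{g=1}^q\big(\delta_0^{p_g-1}\,\Gamma_g\big),\qquad\Gamma_g=\delta_1^4\,\delta_2^8\,\delta_3^8\cdots\delta_r^8.
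\end{equation}
Here the $g$th factor involves only the block variables of block $g$, and $\Phi$ is a nonzero polynomial without block variables. Neither $\Phi$ nor $\Gamma_g$ depends on the primes.

\medskip
\noindent{\bf Step 3: the decomposition.}
Let $W_0$ be the underlying multigraph of a monomial of $\Phi$. Let $Q_g$ be the underlying multigraph of the monomial of $\Gamma_g$ formed from diagonal entries of $T$, and put $W=W_0+\sum_gQ_g$.

Each pair in $V$ lies in the ladders of at most six blocks, so it has multiplicity at most $24n$ in $\sum_gQ_g$. It has at most twelve surviving variables whose level is divisible by $4$, and each has degree at most $4n+1$ in $\Phi$. Its variables of odd level contribute at most $4q$ in total. Hence $\mu(W)\le100n$.

Each round of a sweep contributes degree $2$ to all vertices of $V$ but one. So every vertex of $V$ has degree $4q(n-1)+\kappa$ in $W$, except that the last $y_r$ has degree $4q(n-1)$. Join $z$ to each vertex of $V$ by $4q$ edges, and to this $y_r$ by $\kappa$ further edges. This extends $W$ to a multigraph $W^+$ on $V^+$ which is regular of degree $4qn+\kappa$.

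In $W^++\sum_j6K_j$, pairs in $V$ have multiplicity at most $100n+1152n$, and pairs at $z$ have multiplicity $O(\log n)$. By \eqref{eq:room}, this multigraph is contained in $R$. Its maximum degree is $O(n\log n)$, which is less than $\eta$ because $k\ge n^2$. We may therefore apply Lemma~\ref{lem:dec} to $R'=R-W^+$ and the subgraphs $6K_j$. We get $R'=G_1+\dots+G_s$ with $G_j\supseteq6K_j$. The degree $k-4qn-\kappa$ of $R'$ is even, so every $G_j$ has even degree.

By Lemma~\ref{lem:split}, $G_j=B_{3j-2}+B_{3j-1}+B_{3j}$, where each of these $B_g$ contains $K_j$ and is $(p_g-1)$-regular for a prime $p_g>\eta/4>24n$. We use these primes in the schedule. Its length is then
\[
4qn+\sum_g(p_g-1)+\kappa=k.
\]

\medskip
\noindent{\bf Step 4: moving edges between blocks.}
Fix $j$, and identify multigraphs crossing $(X_j,Y_j)$ with their matrices of multiplicities, indexed by $\{0,\dots,r\}^2$. With $\mathbf e_0,\dots,\mathbf e_r$ the standard basis vectors, put
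\[
Z(\xi)=\sum_{i=0}^{r-1}\xi_i(\mathbf e_i-\mathbf e_{i+1})(\mathbf e_i-\mathbf e_{i+1})^{\mathsf T}.
\]
This is the Laplacian of a path with edge weights $\xi_i$. It is supported on the ladder, and its rows and columns sum to zero. For $g=3j-2,\,3j-1,\,3j$, let $c_g=1,\,1,\,-2$ respectively, and put
\[
H_g=B_g+Q_g+c_gZ(\xi).
\]
We consider integer vectors $\xi$ with $0\le\xi_0\le12$ and $0\le\xi_i\le24n$ for $i\ge1$. Since $B_g\supseteq K_j$, the entries of $H_g$ are nonnegative.

Write $\Gamma_g=\sum_Q\gamma_QT^Q$. Every $Q$ that occurs has the same row and column sums as $Q_g$. So all row and column sums of $H_g-Q$ equal $p_g-1$. Let $(a)_b=a(a-1)\cdots(a-b+1)$, which vanishes for integers $0\le a<b$. Theorem~\ref{thm:Glynn} gives
\begin{equation}\label{eq:poly}
H_g!\,[T^{H_g}]\big(\delta_0^{p_g-1}\Gamma_g\big)\equiv(-1)^{r+1}P_g(\xi)\pmod{p_g},
\end{equation}
where
\[
P_g(\xi)=\sum_Q\gamma_Q\prod_{i,l}\big(H_g(i,l)\big)_{Q(i,l)}.
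\]

Regard $P_g$ as a polynomial in $\xi$. As $\Gamma_g$ is homogeneous, the part of $P_g$ of degree $\deg\Gamma_g$ is $\Gamma_g$ evaluated at $c_gZ(\xi)$. By the matrix-tree theorem, the value of $\delta_i$ at $Z(\xi)$ is $\xi_{i-1}\xi_i\cdots\xi_{r-1}$ for $1\le i\le r$. This part is therefore a single monomial whose coefficient is a power of $c_g$. Since $p_g$ is odd, $P_g$ is a nonzero polynomial modulo $p_g$.

The variable $\xi_i$ occurs only in rows $i$ and $i+1$ of $H_g$. Also, $\Gamma_g$ is a product of fewer than $8r$ minors, each of degree at most one in each row. So $P_g$ has degree at most $16r<8n$ in $\xi_i$. Row $0$ does not occur in $\Gamma_g$, and row $1$ occurs only in $\delta_1^4$, so $P_g$ has degree at most $4$ in $\xi_0$.

Choose $\xi_0,\xi_1,\dots,\xi_{r-1}$ in turn, keeping each of the three polynomials $P_g$ nonzero modulo its own prime. The allowed values are distinct modulo each prime. At most $12$ of the $13$ values of $\xi_0$ are excluded, and at most $24n$ of the $24n+1$ values of each later $\xi_i$. So the choice is possible, and by \eqref{eq:poly}, $T^{H_g}$ is then a monomial of $\delta_0^{p_g-1}\Gamma_g$ for all three $g$.

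Do this for every $j$. The factors in \eqref{eq:factor} have disjoint sets of variables, and the three multiples of $Z(\xi)$ cancel for each $j$. Thus the polynomial of the schedule has a monomial with underlying multigraph
\[
W_0+\sum_gH_g=W+R'.
\]
This multigraph is $R$ with some edges at $z$ removed, so it contains $G$. By Lemma~\ref{lem:schedule}, $\ch(G)\le k$.
\end{proof}

\section{The list chromatic index of random multigraphs $M(n,m)$}\label{sec:random}

We now prove Theorem~\ref{thm:main}. By \eqref{eq:chain}, it suffices to show that \whp $\ch(M)\le\max\{\Delta(M),\lceil\rho(M)\rceil\}$. As before, $d=2m/n$ and $X\sim\Bin(m,2/n)$. By passing to subsequences, we may assume that one of the following three cases holds for all $n$.

\subsection{The case $d\le1/\log n$}

The expected number of cycles, including those of length two, is at most $\sum_{i\ge2}(nd/(n-1))^i=o(1)$. So \whp $M$ is a forest. Colouring greedily away from a root in each component gives $\ch(M)=\Delta(M)$.

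\subsection{The case $1/\log n\le d\le\log^{30}n$}

Let $d_0$ be the least integer with $\Pr[X\ge d_0]\le n^{-0.9}$. Put
\[
d'=\max\{d,\log n\},\qquad y=d+4\sqrt{d'\log n},\qquad\ell=\big\lceil\sqrt{d'}\log^{1/4}n\big\rceil.
\]
The Chernoff bound gives $\Pr[X\ge y]\le n^{-3}$. Hence $d_0=O(d')$, and by the minimality of $d_0$ we have $\Pr[d_0-1\le X\le y]\ge n^{-0.9}/2$.

We first show that \whp $\Delta(M)\ge d_0+\ell-1$. For $0\le i\le y+\ell$,
\[
\frac{\Pr[X=i+1]}{\Pr[X=i]}=\frac{2(m-i)}{(i+1)(n-2)}\ge\theta:=\Big(1-\frac{y+\ell}m\Big)\frac d{y+\ell+1}.
\]
If $d\ge\log n$, then $\log(1/\theta)=O(\sqrt{(\log n)/d})$. Otherwise $\log(1/\theta)=O(\log\log n)$ and $\ell=O(\log^{3/4}n)$. In both cases $\theta^\ell=n^{-o(1)}$. Thus $\Pr[X\ge d_0+\ell-1]\ge n^{-0.9-o(1)}$, and \eqref{eq:NA} gives the assertion.

Let $L_0$ be the set of vertices of degree greater than $d_0$. We claim that \whp no two of them are joined by a path with at most two edges. The expected number of such paths in $M$, with arbitrary ends, is $O(n(d+d^2))$. Condition on the one or two terms of the edge sequence that form a given path. If both its ends lie in $L_0$, then each of them meets at least $d_0$ of the other edges. By \eqref{eq:NA}, applied to those other edges, this has probability at most $n^{-1.8}$. The claim follows by Markov's inequality.

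Finally, the expected number of pairs of multiplicity at least $3$ is $O(d^3/n)$, and the expected number of pairs of double edges sharing a vertex is $O(d^4/n)$. So \whp $\mu(M)\le2$ and the double edges are vertex-disjoint.

Assume that all these properties hold, and give each edge a list of $\Delta=\Delta(M)$ colours. The edges meeting $L_0$ form vertex-disjoint stars, possibly with double edges. Each star has at most $\Delta$ edges, so we can colour them greedily. Next, colour one edge of each double edge of $M-L_0$. These edges form a matching, and each meets at most four coloured edges, so this is possible too.

The uncoloured edges form a simple graph of maximum degree at most $d_0$. Each meets at most six coloured edges, and so retains at least $d_0+\ell-7$ colours. Since $\sqrt{d_0}\log^4(d_0+2)=O(\sqrt{d'}(\log\log n)^4)=o(\ell)$, Theorem~\ref{thm:MR} completes the colouring. Hence \whp $\ch(M)=\Delta(M)$.

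\subsection{The case $d\ge\log^{30}n$}

Assume that the conclusions of Lemma~\ref{lem:props} hold. In particular, $M$ is well spread and $d_1\ge d_2+\log^2n$.

If $n$ is even, then by items (1) and (2) of that lemma,
\[
\rho^*(M)=d+\frac{2(d-d_n)}{n-2}\le d+\sqrt d\le d_1-\log^2n.
\]
So Theorem~\ref{thm:det}(a) gives $\ch(M)=\Delta(M)$.

If $n$ is odd, then $\rho^*(M)=2m/(n-1)=d+d/(n-1)$. By item (4), either $d_1\ge\rho^*(M)+\log^2n$ or $\rho^*(M)\ge d_1+\log^2n$. In the first case we apply Theorem~\ref{thm:det}(a) again. In the second, item (2) gives $d/(n-1)\ge100\sqrt d$, that is, $d\ge10^4(n-1)^2$. By item (3), $\mu_{\min}(M)\ge2000n$. Theorem~\ref{thm:det}(b) now gives $\ch(M)=\lceil\rho^*(M)\rceil\le\lceil\rho(M)\rceil$. This completes the proof of Theorem~\ref{thm:main}.\qed

\section{Concluding remarks and further discussion}\label{sec:con}

Theorem~\ref{thm:det} is not tied to the model $M(n,m)$. For example, for fixed $0<p<1$ the random graph $G\sim G(n,p)$ is \whp well spread, by the computation in Lemma~\ref{lem:props}. Moreover, \whp $d_1-d_2\ge n^{1/3}$ (see \cite[Chapter~3]{Bol}), and $\rho^*(G)$ exceeds the average degree by at most one. So \whp $\ch(G)=\Delta(G)$, and Conjecture~\ref{conj} holds for almost all graphs. This consequence would also follow from the bound announced in \cite{Molloy}.

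Without a gap between the two largest degrees, the method loses only a logarithmic term. For any well-spread $G$, we can run the argument of Section~\ref{sec:a} with $G'=G$, with $k=\max\{\Delta(G),\lceil\rho^*(G)\rceil\}$, and with a star $\Sigma$ of new edges. This gives
\[
\ch(G)\le\max\{\Delta(G),\lceil\rho^*(G)\rceil\}+12\lceil\log_2(n+1)\rceil.
\]
Removing the last term for regular multigraphs would in particular settle Conjecture~\ref{conj} for large complete graphs of even order. Our method does not achieve this.

Finally, the proof of Theorem~\ref{thm:HKK} in \cite{HKK} gives a polynomial-time algorithm, whereas our use of Theorem~\ref{thm:CN} is non-constructive. It would be interesting to find the colourings of Theorem~\ref{thm:main} efficiently.

\end{document}
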